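\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\err}{\mathcal E}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The sharp Strichartz inequality for half-waves]{The Sharp Conformal Strichartz Inequality for Half-Waves of Degree Proportional to the Dimension}
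\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\Small {\bf Abstract:}
In this paper, we study Foschi's conjecture on the best constant in the Strichartz inequality $\dot H^{1/2}(\R^d)\to L^{2(d+1)/(d-1)}(\R^{1+d})$ for the half-wave propagator. We prove the conjectured inequality, with its exact constant and its equality cases, for all data whose lift to the sphere is a polynomial of degree at most $cd$, where $c>0$ is an absolute constant. The data need not have any symmetry or lie near the conjectured maximizers. The result follows from a sharp weighted inequality, valid for all data, whose weights equal one up to degree $cd$. The proof combines a second variation along the conformal lowering operators with an entropy bound and the conservation of charge. The conjecture without a restriction on the degree is not settled here.

\vspace{0.2cm}{\bf Keywords:} Strichartz inequality, Fourier extension from the cone, sharp constant, Penrose transform, second variation
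}

\tableofcontents

\section{Introduction}\label{sec:intro}

Strichartz inequalities measure the dispersion of a wave by a space-time Lebesgue norm, and they are equivalent to Fourier extension estimates for quadratic surfaces. They go back to Strichartz \cite{St}. Their best constants are known in only a few cases; see the survey \cite{NOT}.

Let $d\geq2$ and put
\begin{equation}\label{eq:parameters}
\nu=\frac{d-1}{2}\qquad\text{and}\qquad p=\frac{2(d+1)}{d-1}=2+\frac2\nu .
\end{equation}
The conformally invariant Strichartz inequality for half-waves bounds the $L^p(\R^{1+d})$ norm of $e^{i\tau\sqrt{-\Delta}}f$ by $\|f\|_{\dot H^{1/2}}=\|(-\Delta)^{1/4}f\|_{L^2(\R^d)}$. The half-wave form of Foschi's conjecture asserts that $f_\star(y)=(1+|y|^2)^{-\nu}$ is a maximizer. Equivalently,
\begin{equation}\label{eq:conjecture}
\|e^{i\tau\sqrt{-\Delta}}f\|_{L^p(\R^{1+d})}
\leq\frac{(\pi|S^d|)^{1/p}}{(\nu|S^d|)^{1/2}}\,\|f\|_{\dot H^{1/2}} .
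\end{equation}

For $d=2$ and $d=3$, this inequality was proved by Foschi \cite{Fo}. These are the two dimensions in which $p$ is an even integer. Sharp inequalities with even exponents were obtained for the Schr\"odinger equation in \cite{Fo,HZ}, and for waves with data in the energy space in \cite{BR}. The existence of maximizers in all dimensions was studied in \cite{Ra}.

The Penrose transform was brought to this problem by Negro \cite{Ne}. Gon\c calves and Negro \cite{GN} used it to show that $f_\star$ is a local maximizer in every dimension, and their theorem is the closest to ours. It concerns a neighbourhood of the orbit of $f_\star$ whose size is not specified. The natural candidates can fail to be extremal once the exponents are changed. This was shown for the cone in \cite{NOST} and for mixed Schr\"odinger norms in \cite{GNO}.

It is therefore natural to ask whether \eqref{eq:conjecture} can be proved for $d\geq4$ far from the orbit of $f_\star$. We answer this question on a space of data whose dimension grows exponentially with $d$. Denote by
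\[
\mathcal S(y)=\Big(\frac{2y}{1+|y|^2},\frac{1-|y|^2}{1+|y|^2}\Big)\in S^d,\qquad y\in\R^d,
\]
the inverse stereographic projection.

\begin{theorem}\label{thm:main}
There exists an absolute constant $c>0$ such that, for every $d\geq2$ and every complex polynomial $F$ on $\R^{d+1}$ of degree at most $cd$, the function
\[
f(y)=(1+|y|^2)^{-\nu}F(\mathcal S(y))
\]
satisfies \eqref{eq:conjecture}. Equality holds if and only if $f$ is a multiple of $f_\star$.
\end{theorem}

The inequality extends to the images of these data under all conformal symmetries. Polynomial data of unrestricted degree are dense in $\dot H^{1/2}(\R^d)$, so the full conjecture amounts to removing the bound $cd$. We have not been able to remove it. We also do not compute $c$, and the theorem has content only when $d$ is large.

Theorem~\ref{thm:main} is a consequence of the following inequality, which allows all degrees.

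\begin{theorem}\label{thm:weighted}
There exist absolute constants $s,\delta,d_0>0$ with the following property. Let $d\geq d_0$, let $n=\lfloor\delta\nu\rfloor$, and set
\begin{equation}\label{eq:weights}
w_\ell=1+\big(e^{s(\ell-2n)}-e^{-sn}\big)_+,\qquad \ell\geq0,
\end{equation}
so that $w_\ell=1$ for $\ell\leq n$. If $Y_\ell$ is a spherical harmonic of degree $\ell$ on $S^d$ for each $\ell\geq0$, then
\begin{equation}\label{eq:weighted}
\Big(\int_0^{2\pi}\!\!\int_{S^d}\Big|\sum_{\ell\geq0}e^{i\ell t}Y_\ell(x)\Big|^p\,d\sigma(x)\frac{dt}{2\pi}\Big)^{2/p}
\leq\sum_{\ell\geq0}w_\ell\Big(1+\frac\ell\nu\Big)\|Y_\ell\|_{L^2(\sigma)}^2
\end{equation}
whenever the right side is finite. Equality holds if and only if $Y_\ell=0$ for all $\ell\geq1$.
\end{theorem}

We prove Theorem~\ref{thm:weighted} by studying a maximizer. We normalize its centre of mass by a conformal map and then use the second variation. This scheme is due to Hersch \cite{He}, Chang and Yang \cite{CY}, and Frank and Lieb \cite{FL}. A variational argument for a related inequality on the disc was given by Llinares \cite{Ll}. In \cite{FL} the test functions are products of the maximizer with coordinate functions. Here we apply the conformal lowering operators to the maximizer instead. An exact identity then bounds the spatial variation of its phase by the time variation of its modulus. Conservation of charge gives an estimate in the opposite direction with a small constant. The two estimates together force the maximizer to be exponentially close to the orbit of $f_\star$, where a quantitative form of the local argument of \cite{GN} applies.

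The remaining sections are arranged in this way. Section~\ref{sec:prelim} describes the Penrose transform and the conformal generators. Section~\ref{sec:local} proves the local inequality. Section~\ref{sec:max} constructs and centres a maximizer, and estimates the commutators with the weight. Section~\ref{sec:proof} contains the two opposite estimates and the proofs of both theorems.

\subsection{Notation}
The following conventions are in force in all sections.
\begin{itemize}[leftmargin=*,itemsep=4pt,topsep=6pt]
\item $\sigma$ is the uniform probability measure on $S^d$, and $|S^d|$ is the surface area. On the sphere, $\nabla=(\nabla_1,\dots,\nabla_{d+1})$, $\dv$ and $\Delta$ are the tangential gradient, the divergence and the Laplace--Beltrami operator.
\item $\Sigma=(\R/4\pi\mathbb Z)\times S^d$ carries the product probability measure $d\mu$, and $\|\cdot\|_q$ is the norm of $L^q(\Sigma,d\mu)$.
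\item Inner products are linear in the first variable. The indices $j,k$ run from $1$ to $d+1$. For $z,z'\in\C^{d+1}$ we write $z\cdot z'=\sum_jz_jz_j'$.
\item Scalar matrices are measured in the operator norm.
\item $C$ and the constants in $O(\cdot)$ are absolute, while $C_s$ depends only on $s$. Their values may change between occurrences.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Half-waves on the cylinder}
Let $\cH$ be the Hilbert space of series
\[
u=\sum_{\ell\geq0}u_\ell,\qquad u_\ell(t,x)=e^{i(\ell+\nu)t}Y_\ell(x),
\]
where $Y_\ell$ is a spherical harmonic of degree $\ell$ and
\[
\|u\|^2=\sum_{\ell\geq0}\Big(1+\frac\ell\nu\Big)\|Y_\ell\|^2_{L^2(\sigma)}<\infty .
\]
We call $u_\ell$ the component of degree $\ell$. Put $E=-i\partial_t$ and $N=E-\nu$, so that $Nu_\ell=\ell u_\ell$. The elements of $\cH$ solve the conformal wave equation
\begin{equation}\label{eq:wave}
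-\Delta u=N(N+2\nu)u=(-\partial_t^2-\nu^2)u .
\end{equation}

Every $f\in\dot H^{1/2}(\R^d)$ has the form $f(y)=2^\nu(1+|y|^2)^{-\nu}u(0,\mathcal S(y))$ for a unique $u\in\cH$. The Penrose transform gives
\begin{equation}\label{eq:Penrose}
\|f\|_{\dot H^{1/2}}^2=\nu|S^d|\,\|u\|^2
\qquad\text{and}\qquad
\|e^{i\tau\sqrt{-\Delta}}f\|^p_{L^p(\R^{1+d})}=\pi|S^d|\,\|u\|_p^p ;
\end{equation}
see \cite{GN,Ne}. Thus \eqref{eq:conjecture} is the inequality $\|u\|_p\leq\|u\|$.

Until the proof of Theorem~\ref{thm:main} we assume $d\geq5$, so that $2<p\leq3$. Beckner's hypercontractive inequality for the Poisson kernel \cite{Be} states that
\[
\Big\|\sum_\ell3^{-\ell/2}Y_\ell\Big\|_{L^4(\sigma)}\leq\Big\|\sum_\ell Y_\ell\Big\|_{L^2(\sigma)} .
\]
Applying it at each time, we get
\begin{equation}\label{eq:hyper}
\|u\|_p\leq\|u\|_4\leq\|3^{N/2}u\| .
\end{equation}

\subsection{The conformal generators}
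We recall the action of $\mathfrak{so}(2,d+1)$ on $\cH$; see \cite{FK,KO} for background. Define
\[
L_{jk}=-i(x_j\nabla_k-x_k\nabla_j),\qquad
A_j=e^{-it}(\nabla_j+x_jN),
\]
and
\[
A_j^*=e^{it}\big(-\nabla_j+x_j(N+2\nu)\big).
\]
If $Y_\ell$ is regarded as a homogeneous harmonic polynomial, then $A_j$ replaces it by $\partial_jY_\ell$, and $A_j^*$ replaces it by $2(\ell+\nu)x_jY_\ell-|x|^2\partial_jY_\ell$. Hence $A_j$ lowers the degree by one, $A_j^*$ is its adjoint in $\cH$, and
\begin{equation}\label{eq:algebra}
\begin{gathered}
\sum_jA_j^*A_j=2N(N+\nu-1),\qquad
\sum_jA_jA_j^*=2(N+\nu+1)(N+2\nu),\\
[A_j,A_k^*]=2\delta_{jk}E-2iL_{jk}.
\end{gathered}
\end{equation}
For smooth $f\in\cH$ we write
\[
\cK(f)=\langle N(N+2\nu)f,f\rangle=\sum_{j<k}\|L_{jk}f\|^2=\|Ef\|^2-\nu^2\|f\|^2 .
\]
Then $\|Nf\|^2\leq\cK(f)$, and \eqref{eq:algebra} gives
\begin{equation}\label{eq:A-bounds}
\tfrac12\cK(f)\leq\sum_j\|A_jf\|^2\leq2\cK(f)
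\qquad\text{and}\qquad
\sum_j\|A_j^*f\|^2\leq8\|Ef\|^2 .
\end{equation}
Since $x\cdot\nabla=0$, we also have the pointwise identity
\begin{equation}\label{eq:pointwise}
|Af|^2:=\sum_j|A_jf|^2=|\nabla f|^2+|Nf|^2 .
\end{equation}

\subsection{Boosts}
Let $X$ be the $2\times(d+1)$ matrix with entries
\[
X_{1j}=\frac{A_j+A_j^*}{2}\qquad\text{and}\qquad X_{2j}=\frac{A_j-A_j^*}{2i}.
\]
We collect the generators in the antisymmetric matrix
\[
M=\begin{pmatrix}EJ&X\\-X^T&L\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad L=(L_{jk}),
\]
and denote by $\mathfrak g$ the real span of its entries. For each $Y\in\mathfrak g$ there is a real conformal vector field $\xi$ on $\Sigma$ such that $iY=\xi+\frac1p\dv_\Sigma\xi$. For example,
\[
iX_{1j}=\sin t\,\nabla_j+x_j\cos t\,\partial_t-\nu x_j\sin t .
\]
The operator $e^{iY}$ is unitary on $\cH$, and
\begin{equation}\label{eq:action}
e^{iY}f=\mathcal J^{1/p}\,f\circ\Phi,
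\end{equation}
where $\Phi$ is the time-one flow of $\xi$ and $\mathcal J$ is its Jacobian. In particular, $e^{iY}$ preserves the $L^p$ norm.

For a real $2\times(d+1)$ matrix $Z$, the corresponding boost is $U_Z=\exp(i\sum_{a,j}Z_{aj}X_{aj})$. The commutation relations give, entry by entry,
\begin{equation}\label{eq:Ad}
U_ZMU_Z^{-1}=\Lambda M\Lambda,\qquad
\Lambda=\exp\begin{pmatrix}0&Z\\Z^T&0\end{pmatrix}
=\begin{pmatrix}\Lambda_1&S\\S^T&\Lambda_2\end{pmatrix}.
\end{equation}
When $\|Z\|\leq1$, the blocks satisfy
\begin{equation}\label{eq:blocks}
\Lambda_1=I+O(\|Z\|^2),\qquad\Lambda_2=I+O(\|Z\|^2),\qquad S=Z+O(\|Z\|^3).
\end{equation}

\subsection{The conjectured maximizers}
For $z\in\C^{d+1}$ put $\lambda_\pm=|z|^2\pm(|z|^4-|z\cdot z|^2)^{1/2}$ and
\[
D(z)=1-2|z|^2+|z\cdot z|^2=(1-\lambda_+)(1-\lambda_-).
\]
For $z$ in the Lie ball $\{\lambda_+<1\}$, let
\[
k_z(t,x)=e^{i\nu t}\big(1-2e^{it}z\cdot x+e^{2it}z\cdot z\big)^{-\nu}.
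\]
These are the reproducing kernels of $\cH$, and $\|k_z\|^2=D(z)^{-\nu}$. Up to unimodular factors, the unit vectors $b_z=D(z)^{\nu/2}k_z$ form the conformal orbit of $k_0=e^{i\nu t}$, and each of them is the image of $k_0$ under a boost; see \cite{FK}. They tend weakly to zero as $z$ approaches the boundary. We write $\cM$ for the set of all complex multiples of the $b_z$.

If $\rho>0$ and $\rho z$ lies in the Lie ball, then $\rho^Nk_z=k_{\rho z}$. Therefore
\begin{equation}\label{eq:generating}
\|\rho^Nb_z\|^2=\big(D(z)/D(\rho z)\big)^\nu .
\end{equation}

\section{A quantitative local inequality}\label{sec:local}

The spectral gap used in this section is the one found in \cite{GN}. We need to know the size of the neighbourhood in which it dominates the remainder.

\begin{proposition}\label{prop:local}
There exist absolute constants $C_0\geq1$ and $\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$ and $n=\lfloor\delta\nu\rfloor$, and let $d$ be sufficiently large in terms of $\delta$. If
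\[
\|u\|=1,\qquad\|27^Nu\|\leq e^{8n},\qquad\text{and}\qquad\dist(u,\cM)\leq e^{-C_0n},
\]
then $\|u\|_p\leq1$, with equality only if $u\in\cM$.
\end{proposition}

\begin{proof}
The constants $C$ in this proof do not depend on $C_0$. Choose $z$ to maximize $|\langle u,b_z\rangle|$. Let $V$ be a boost for which $b=Vk_0$ is a unimodular multiple of $b_z$, and write
\[
u=\lambda(b+r),\qquad r\perp b,\qquad|\lambda|\geq\tfrac12,\qquad\|r\|\leq2e^{-C_0n}.
\]
For $Y\in\mathfrak g$, the function $\theta\mapsto|\langle V^{-1}u,e^{i\theta Y}k_0\rangle|^2$ is maximal at $\theta=0$. Since $X_{1j}k_0=\nu x_je^{it}k_0$ and $X_{2j}k_0=i\nu x_je^{it}k_0$, it follows that $V^{-1}r$ has no component of degree one. It has none of degree zero either. Hence $\zeta=V^{-1}r/k_0$ satisfies
\[
\int\zeta\,d\mu=\int\zeta^2\,d\mu=0
\qquad\text{and}\qquad
\int|\zeta|^2\,d\mu\leq\frac{\nu}{\nu+2}\|r\|^2 .
\]
For $2\leq p\leq3$ we have the pointwise bound
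\[
|1+\zeta|^p\leq1+p\Re\zeta+\frac{p^2}4|\zeta|^2+\frac{p(p-2)}4\Re\zeta^2+C|\zeta|^3 .
\]
Moreover, $\|b+r\|^p\geq1+\frac p2\|r\|^2$ and $\frac p2=\frac{\nu+1}\nu$. Changing variables by \eqref{eq:action} in the cubic term, we obtain
\begin{equation}\label{eq:Taylor}
\|b+r\|_p^p-\|b+r\|^p\leq-\frac{\|r\|^2}{\nu+2}+C\int|b|^{p-3}|r|^3\,d\mu .
\end{equation}

We next locate $z$. The part of $u$ of degree greater than $3n$ has norm at most $27^{-3n}e^{8n}\leq e^{-n}$. Thus at least half of $\|b\|^2$ lies in degrees at most $3n$. By \eqref{eq:generating},
\[
2^{-3n-1}\leq\|2^{-N/2}b\|^2
=\prod_\pm\Big(\frac{1-\lambda_\pm}{1-\lambda_\pm/2}\Big)^\nu\leq e^{-\nu|z|^2}.
\]
Consequently, $\nu|z|^2\leq3n$ and $|z|^2\leq3\delta$.

If $\delta_0$ is small, \eqref{eq:generating} now gives $\|27^Nb\|\leq e^{Cn}$, and hence $\|27^Nr\|\leq e^{Cn}$. By \eqref{eq:hyper} and H\"older's inequality,
\[
\|r\|_4\leq\|r\|^{5/6}\|27^Nr\|^{1/6}\leq e^{Cn}\|r\|^{5/6}.
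\]
The formula for $b_z$ shows that $|b|^{p-3}\leq\exp(C\nu|z|^2+2\nu|z\cdot x|)$. Since
\[
\int_{S^d}e^{y\cdot x}\,d\sigma(x)\leq e^{|y|^2/(2d+2)},\qquad y\in\R^{d+1},
\]
the $L^4$ norm of $|b|^{p-3}$ is at most $e^{Cn}$. Therefore the last term of \eqref{eq:Taylor} is at most $e^{C_1n}\|r\|^{5/2}$, where $C_1$ is absolute. Take $C_0=2C_1+2$. Then this term is at most $2e^{-n}\|r\|^2$. For large $d$, the right side of \eqref{eq:Taylor} is thus negative unless $r=0$.
\end{proof}

\section{Maximizers of the weighted quotient}\label{sec:max}

We fix $s=\max\{7,10C_0\}$. The number $\delta\in(0,\delta_0]$ will be small in terms of $s$, and $d$ will be large in terms of $s$ and $\delta$. Put
\[
n=\lfloor\delta\nu\rfloor,\qquad\eta=e^{-sn},\qquad P=e^{s(N-2n)},\qquad R=\min\{P,\eta\}.
\]
The weights \eqref{eq:weights} are the eigenvalues of $I+P-R$. They satisfy
\begin{equation}\label{eq:w-properties}
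w_\ell\geq\max\{1,e^{s(\ell-2n)}\}\qquad\text{and}\qquad w_\ell\leq w_{\ell+1}\leq2e^sw_\ell .
\end{equation}
Let $\cH_w$ be the Hilbert space with inner product $\langle f,g\rangle_w=\sum_\ell w_\ell\langle f_\ell,g_\ell\rangle$. Its elements are real analytic on $\Sigma$.

The letter $\err$ stands for any quantity with $|\err|\leq C_s\nu^C\eta$. Such terms are exponentially small as $d\to\infty$.

\subsection{Variational conditions}
By \eqref{eq:hyper} and $3^\ell/w_\ell\to0$, the embedding of $\cH_w$ in $L^p(\Sigma)$ is compact. Thus $\|f\|_p/\|f\|_w$ attains its maximum. From now on, $u$ is any maximizer with $\|u\|_w=1$. Comparison with $k_0$ gives $\|u\|_p\geq1$. We write
\[
\E_u\varphi=\|u\|_p^{-p}\int_\Sigma\varphi\,|u|^p\,d\mu
\qquad\text{and}\qquad v=P^{1/2}u .
\]
The zero set of $u$ is a null set, so division by $u$ is allowed under $\E_u$.

\begin{lemma}\label{lem:variation}
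For every $f\in\cH_w$, the following assertions hold:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=5pt]
\item $\E_u|f/u|^2\leq(\E_u|f/u|^p)^{2/p}\leq\|f\|_w^2$;
\item $\E_u(f/u)=\langle f,u\rangle_w$;
\item if $\langle f,u\rangle_w=0$, then
\[
(p-1)\,\E_u\big(\Re(f/u)\big)^2+\E_u\big(\Im(f/u)\big)^2\leq\|f\|_w^2 .
\]
\end{enumerate}
Moreover,
\begin{equation}\label{eq:tail}
w_\ell\|u_\ell\|^2\leq\eta\,e^{-\ell},\qquad\ell\geq5n .
\end{equation}
\end{lemma}

\begin{proof}
Part (i) is Jensen's inequality followed by the maximality of $u$. Parts (ii) and (iii) are the first and second order conditions at $\theta=0$ for
\[
\E_u|1+\theta f/u|^p\leq\|u+\theta f\|_w^p .
\]
The differentiations are justified because $p>2$.

Taking $f=u_\ell$ in (ii), and using H\"older's inequality and \eqref{eq:hyper}, we get
\[
w_\ell\|u_\ell\|^2\leq\|u_\ell\|_p/\|u\|_p\leq3^{\ell/2}\|u_\ell\| .
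\]
Thus $w_\ell\|u_\ell\|^2\leq3^\ell/w_\ell$. For $\ell\geq5n$ we have $w_\ell\geq e^{3s\ell/5}$, while $3^\ell\leq e^{s\ell/5}$. The quotient is at most $e^{-2s\ell/5}\leq\eta e^{-\ell}$.
\end{proof}

By \eqref{eq:A-bounds}, \eqref{eq:w-properties} and \eqref{eq:tail}, any product of generators maps $u$ into $\cH_w$. For products of at most four entries of $M$, the image has norm at most $C_s\nu^C$. We use this without comment to estimate error terms.

\subsection{The centre of mass}
For $Y\in\mathfrak g$, differentiating $\|e^{i\theta Y}u\|_p^p$ at $\theta=0$ shows that $\E_u(Yu/u)$ is real. By Lemma~\ref{lem:variation}(ii),
\begin{equation}\label{eq:real}
\langle Yu,u\rangle_w\in\R,\qquad Y\in\mathfrak g .
\end{equation}

\begin{lemma}\label{lem:centre}
There is a boost $U=U_Z$ with $\|Z\|\leq C\sqrt\delta$ such that the operators $\wt A_j=UA_jU^{-1}$ and $\wt N=UNU^{-1}$ satisfy
\[
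\langle\wt A_ju,u\rangle_w=0\quad\text{for all }j .
\]
The number $m=\langle\wt Nu,u\rangle_w$ is real, and $|m|\leq\nu/2$.
\end{lemma}

\begin{proof}
Let $\mathbf m$ be the matrix obtained by applying $Y\mapsto\langle Yu,u\rangle_w$ to the entries of $M$. It is real by \eqref{eq:real}. The estimate \eqref{eq:tail} gives
\[
0\leq\langle Nu,u\rangle_w\leq6n
\qquad\text{and}\qquad
\langle N(N+2\nu)u,u\rangle_w\leq C\delta\nu^2 .
\]
Since $w_\ell$ is nondecreasing, \eqref{eq:A-bounds} and the Cauchy--Schwarz inequality yield
\[
\sum_j|\langle A_ju,u\rangle_w|^2+\sum_{j<k}|\langle L_{jk}u,u\rangle_w|^2\leq C\delta\nu^2 .
\]
The real and imaginary parts of $\langle A_ju,u\rangle_w$ are the entries of the upper right block of $\mathbf m$. Hence
\[
\nu^{-1}\mathbf m=\begin{pmatrix}J&0\\0&0\end{pmatrix}+O(\sqrt\delta).
\]

Let $G(Z)$ be the upper right block of $\nu^{-1}\Lambda\mathbf m\Lambda$. By \eqref{eq:blocks},
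\[
G(Z)=JZ+O(\sqrt\delta+\|Z\|^3),\qquad\|Z\|\leq1 .
\]
For small $\delta$, the continuous map $Z\mapsto Z-J^{-1}G(Z)$ therefore sends a closed ball of radius $C\sqrt\delta$ about the origin into itself. Brouwer's theorem gives a zero of $G$ in this ball. By \eqref{eq:Ad}, this is the first assertion. The upper left block of $\Lambda\mathbf m\Lambda$ is $(\nu+m)J$, so $m$ is real and $m=O(\sqrt\delta\,\nu)$.
\end{proof}

We now separate the boosted generators according to their effect on the degree. Put
\[
\cQ(f)=\cK(f)+\delta\nu^2\|f\|^2 .
\]

\begin{lemma}\label{lem:decomposition}
We have
\[
\wt A_j=A_j+a_j+B_j+T_j^-+T_j^+
\qquad\text{and}\qquad
\wt N=a_0+B_0+T_0^-+T_0^+ .
\]
Here the terms $a$ are scalars, and the terms $B$ preserve the degree. The terms $T^-$ are linear combinations of the $A_k$, and the terms $T^+$ are linear combinations of the $A_k^*$. For smooth $f\in\cH$,
\begin{gather}
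|a_0|^2+\sum_j|a_j|^2\leq C\delta\nu^2,\qquad
\sum_j\big(\|B_jf\|^2+\|T_j^\pm f\|^2\big)\leq C\delta\,\cQ(f),\label{eq:dec-A}\\
\|B_0f\|^2\leq C\cK(f),\qquad\|T_0^\pm f\|^2\leq C\delta\,\cQ(f).\label{eq:dec-N}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:Ad},
\begin{align*}
UXU^{-1}&=X+(\Lambda_1X\Lambda_2-X-SX^TS)+\Lambda_1JS\,(N+\nu)+SL\Lambda_2,\\
(\wt N+\nu)J&=\Lambda_1J\Lambda_1\,(N+\nu)+SLS^T+(\Lambda_1XS^T-SX^T\Lambda_1).
\end{align*}
Apply these identities to $f$, and measure matrices with entries in $\cH$ in the Hilbert--Schmidt norm. Multiplication by a scalar matrix increases this norm by at most the operator norm of that matrix. We have $S=O(\sqrt\delta)$, and $\Lambda_1$ and $\Lambda_2$ are $I+O(\delta)$.

In the first line, the lowering and raising parts of the first parenthesis give the $T_j^\pm$. By \eqref{eq:A-bounds},
\[
\sum_j\|T_j^\pm f\|^2\leq C\delta^2\|Ef\|^2\leq C\delta\,\cQ(f).
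\]
The term containing $\nu$ gives the $a_j$. The terms containing $N$ and $L$ give the $B_j$, and $\sum_j\|B_jf\|^2\leq C\delta\,\cK(f)$.

The second line gives $|a_0|\leq C\delta\nu$ and the bound for $B_0$. It also gives $T_0^-=\sum_jc_jA_j$ with $\sum_j|c_j|^2\leq C\delta$, and $T_0^+=(T_0^-)^*$. Thus $\|T_0^-f\|^2\leq C\delta\,\cK(f)$. By the commutation relation in \eqref{eq:algebra},
\[
\|T_0^+f\|^2\leq\|T_0^-f\|^2+C\delta\|Ef\|\,\|f\|
\leq C\delta\big(\cK(f)+\nu\|f\|^2\big).
\]
This is at most $C\delta\,\cQ(f)$, because $\delta\nu\geq1$.
\end{proof}

\subsection{Commutator estimates}
The weighted norm is not conformally invariant. For a complex linear combination $Y$ of the generators and the identity, we measure the defect by
\begin{equation}\label{eq:defect}
\cD(Y)=\Re\langle Y^*Yu,u\rangle_w-\|Yu\|_w^2 ,
\end{equation}
where $Y^*$ is the adjoint in $\cH$. The next lemma shows that the total defect of the lowering operators has a favourable sign.

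\begin{lemma}\label{lem:commutator}
Let $g=(\wt N-m)u$. If $\delta$ is sufficiently small, then
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=5pt]
\item $\sum_j\cD(\wt A_j)\geq\frac14\cK(v)+\err$;
\item $|\cD(\wt N-m)|\leq\frac14\cK(v)+\err$;
\item $\sum_j\|\wt A_jf\|_w^2\leq C_s\delta\nu^2\|f\|_w^2+\err$ for $f=u$ and for $f=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We split the weight as $I+P-R$ and use $0\leq R\leq\eta$. Note that
\[
P^{1/2}A_j=e^{-s/2}A_jP^{1/2}\qquad\text{and}\qquad P^{1/2}A_j^*=e^{s/2}A_j^*P^{1/2}.
\]
By \eqref{eq:real}, the numbers $\langle A_ju,u\rangle_w$ and $\langle A_j^*u,u\rangle_w$ are complex conjugates. In this relation the contributions of $I$ cancel, and those of $R$ are error terms. What remains is $2\sinh(s/2)\langle A_jv,v\rangle=\err$, that is,
\begin{equation}\label{eq:v-centred}
\langle A_jv,v\rangle=\err .
\end{equation}

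Let $Y$ be $\wt A_j$ or $\wt N-m$. Write $Y=y+Y_0+Y_-+Y_+$ according to Lemma~\ref{lem:decomposition}, where $y$ is the scalar term, $Y_0$ is the term $B$, and $Y_\pm$ changes the degree by $\pm1$. The identity contributes nothing to $\cD(Y)$, and $R$ contributes an error term. Computing the contribution of $P$, we find
\[
\cD(Y)=2\sinh\frac s2\,\Re\big\langle(y+Y_0+e^{-s/2}Y_-+e^{s/2}Y_+)v,\,(Y_--Y_+)v\big\rangle+\err .
\]
By \eqref{eq:v-centred}, the scalar $y$ can be omitted. The bounds \eqref{eq:A-bounds}, \eqref{eq:dec-A} and \eqref{eq:dec-N} then give
\begin{align*}
\sum_j\cD(\wt A_j)&\geq\frac{1-e^{-s}}2\,\cK(v)-C_s\sqrt\delta\,\cQ(v)+\err,\\
|\cD(\wt N-m)|&\leq C_s\sqrt\delta\,\cQ(v)+\err .
\end{align*}
For $\ell\leq n$ we have $\|v_\ell\|^2\leq\eta\|u_\ell\|^2$. For $\ell>n$ we have $\ell(\ell+2\nu)\geq\delta\nu^2$. Hence
\begin{equation}\label{eq:Qv}
\cQ(v)\leq2\cK(v)+\err .
\end{equation}
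This proves (i) and (ii) for small $\delta$.

Each of the five terms of $\wt A_j$ shifts the degree by a fixed amount of modulus at most one. By \eqref{eq:A-bounds}, \eqref{eq:w-properties} and \eqref{eq:dec-A},
\[
\sum_j\|\wt A_jf\|_w^2\leq C_s\sum_\ell\big(\ell(\ell+2\nu)+\delta\nu^2\big)w_\ell\|f_\ell\|^2 .
\]
The degrees $\ell\leq5n+1$ contribute at most $C_s\delta\nu^2\|f\|_w^2$. For $f=u$ and $f=g$, the other degrees contribute an error term by \eqref{eq:tail}. This proves (iii).
\end{proof}

\section{The sharp inequality}\label{sec:proof}

We pass to the centred solution $h=U^{-1}u$, which is smooth on $\Sigma$. We write $\E$ for the average with respect to the probability measure $\|h\|_p^{-p}|h|^p\,d\mu$. By \eqref{eq:action}, the distribution of $Uf/u$ under $\E_u$ is that of $f/h$ under $\E$.

Where $h\neq0$, define real functions $\alpha_0,\beta_0$ and real vector fields $\alpha,\beta$ by
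\[
\frac{(N-m)h}{h}=\beta_0-i\alpha_0\qquad\text{and}\qquad\frac{\nabla h}{h}=\alpha+i\beta .
\]
Thus $\alpha_0=\partial_t\log|h|$ and $\alpha=\nabla\log|h|$. The time derivative of the phase is $\nu+m+\beta_0$, and its gradient is $\beta$. Lemma~\ref{lem:variation}(ii) and the definition of $m$ give $\E\beta_0=0$. Integration by parts against $|h|^{p-2}\overline h$, together with \eqref{eq:wave}, yields
\begin{align}
\Re\E\,\frac{(N-m)^2h}{h}&=(p-1)\,\E\alpha_0^2+\E\beta_0^2,\label{eq:parts-time}\\
\Re\E\,\frac{N(N+2\nu)h}{h}&=(p-1)\,\E|\alpha|^2+\E|\beta|^2 .\label{eq:parts-space}
\end{align}

\subsection{The second variation along the lowering operators}

\begin{lemma}\label{lem:second}
The centred solution satisfies
\begin{equation}\label{eq:second}
\E|\beta|^2+\frac1\nu\,\E|\alpha|^2+\frac\nu8\,\cK(v)\leq\frac p2\,\E\alpha_0^2+\err .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:centre}, both $\wt A_ju$ and $i\wt A_ju$ are admissible in Lemma~\ref{lem:variation}(iii). We average the two inequalities and sum over $j$. Using \eqref{eq:defect} and Lemma~\ref{lem:variation}(ii), we obtain
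\begin{equation}\label{eq:summed}
\frac p2\,\E\frac{|Ah|^2}{|h|^2}\leq\sum_j\|\wt A_ju\|_w^2
=\Re\E\,\frac{\sum_jA_j^*A_jh}{h}-\sum_j\cD(\wt A_j).
\end{equation}
By \eqref{eq:pointwise}, the left side equals
\[
\frac p2\big(\E|\alpha|^2+\E|\beta|^2+\E\alpha_0^2+\E\beta_0^2+m^2\big).
\]
Since $p/2=1+1/\nu$, the first identity in \eqref{eq:algebra} can be written as
\[
\sum_jA_j^*A_j=\frac p2\,N^2+\Big(2-\frac p2\Big)N(N+2\nu).
\]
By \eqref{eq:parts-time} and \eqref{eq:parts-space}, the first term on the right of \eqref{eq:summed} therefore equals
\[
\frac p2\big((p-1)\E\alpha_0^2+\E\beta_0^2+m^2\big)
+\Big(2-\frac p2\Big)\big((p-1)\E|\alpha|^2+\E|\beta|^2\big).
\]
The terms $\E\beta_0^2+m^2$ cancel exactly, and \eqref{eq:summed} becomes
\[
(p-2)\,\E|\beta|^2+\frac{(p-2)^2}2\,\E|\alpha|^2+\sum_j\cD(\wt A_j)
\leq\frac{p(p-2)}2\,\E\alpha_0^2 .
\]
It remains to divide by $p-2=2/\nu$ and apply Lemma~\ref{lem:commutator}(i).
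\end{proof}

\subsection{Conservation of charge}
The modulus of a solution can change in time only through a current. Lemma~\ref{lem:second} bounds the spatial current of $h$ in terms of $\E\alpha_0^2$, and we now show that this current is too small to produce that change.

\begin{proposition}\label{prop:stationary}
If $\delta$ is sufficiently small and $d$ is sufficiently large, then $\E\alpha_0^2\leq\eta^{1/2}$.
\end{proposition}

\begin{proof}
Write $\kappa=\E\alpha_0^2$, and suppose that $\kappa>\eta^{1/2}$. For large $d$, every error term below is then at most $\kappa/\nu^2$ in modulus. Lemma~\ref{lem:second} and Lemma~\ref{lem:commutator}(ii) give
\begin{equation}\label{eq:first-bounds}
\E|\beta|^2\leq2\kappa,\qquad\cK(v)\leq\frac{13\kappa}\nu,\qquad
|\cD(\wt N-m)|\leq\frac{4\kappa}\nu .
\end{equation}

\emph{Step 1: The variation in time.} Let $g=(\wt N-m)u$, so that $\langle g,u\rangle_w=0$. By \eqref{eq:defect}, Lemma~\ref{lem:variation}(ii) and \eqref{eq:parts-time},
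\[
\|g\|_w^2=(p-1)\kappa+\E\beta_0^2-\cD(\wt N-m).
\]
On the other hand, Lemma~\ref{lem:variation}(iii) gives $(p-1)\E\beta_0^2+\kappa\leq\|g\|_w^2$. Together with \eqref{eq:first-bounds}, these relations imply $\E\beta_0^2\leq3\kappa$. Put $\gamma=(\kappa+\E\beta_0^2)^{1/2}$. Then
\begin{equation}\label{eq:gamma}
\kappa\leq\gamma^2\leq4\kappa\qquad\text{and}\qquad
\|g\|_w^2\leq\Big(1+\frac6\nu\Big)\gamma^2 .
\end{equation}

\emph{Step 2: An entropy bound.} Set
\[
\zeta=\frac{(N-m)h}{\gamma h}=\frac{\beta_0-i\alpha_0}{\gamma},
\]
so that $\E|\zeta|^2=1$. Lemma~\ref{lem:variation}(i) and \eqref{eq:gamma} show that, for large $d$,
\[
\E|\zeta|^{2+2/\nu}\leq\Big(1+\frac6\nu\Big)^{1+1/\nu}\leq1+\frac7\nu .
\]
Since $y^{1+1/\nu}\geq y+\nu^{-1}y\log y$ for $y\geq0$, we obtain $\E(|\zeta|^2\log|\zeta|^2)\leq7$. As $y\log y\geq-1$, it follows that
\begin{equation}\label{eq:UI}
\E\big(\alpha_0^2\,\mathbf 1_{\{|\zeta|>e^{32}\}}\big)
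\leq\gamma^2\,\E\big(|\zeta|^2\,\mathbf 1_{\{|\zeta|>e^{32}\}}\big)
\leq\frac{\gamma^2}8\leq\frac\kappa2 .
\end{equation}

Fix $\chi\in C_c^\infty(\C)$, independent of all parameters, with $0\leq\chi\leq1$ and $\chi=1$ on the disc of radius $e^{32}$. On $\{h\neq0\}$ define
\[
\psi=\alpha_0\,\chi(\zeta)=-\gamma\,\chi(\zeta)\Im\zeta
\qquad\text{and}\qquad\Psi=|h|^{p-2}\psi .
\]
By \eqref{eq:UI},
\begin{equation}\label{eq:lower}
\E(\alpha_0\psi)\geq\kappa/2 .
\end{equation}
When a quotient of two functions is differentiated in time, $\partial_t$ can be replaced by $iN$ on both functions. Also $|\psi|\leq C\gamma$, and $\zeta$ is bounded on the support of $\chi$. Hence \eqref{eq:pointwise} gives
\begin{equation}\label{eq:Psi}
|\partial_t\Psi|+|\nabla\Psi|\leq C|h|^{p-3}\big(|A(N-m)h|+\gamma|Ah|\big).
\end{equation}

\emph{Step 3: The continuity equation.} The functions
\[
j_0=\Re\big(\overline h\,(N-m)h\big)=|h|^2\beta_0
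\qquad\text{and}\qquad
\mathbf j=\Im(\overline h\,\nabla h)=|h|^2\beta
\]
are smooth on $\Sigma$. The wave equation \eqref{eq:wave} implies $\partial_t\Im(\overline h\,\partial_th)=\dv\mathbf j$, that is,
\[
(\nu+m)\,\partial_t|h|^2+\partial_tj_0=\dv\mathbf j .
\]
Up to a constant depending on $h$, the products $\Psi j_0$ and $\Psi\mathbf j$ are bounded by $|h|^{p-1}$, and their derivatives on $\{h\neq0\}$ are bounded by $|h|^{p-2}$. Since $p>2$, their extensions by zero are of class $C^1$. We may therefore multiply the equation by $\Psi$ and integrate by parts, which gives
\[
2(\nu+m)\int|h|^p\alpha_0\psi\,d\mu
=\int|h|^2\big(\beta_0\,\partial_t\Psi-\beta\cdot\nabla\Psi\big)\,d\mu .
\]
We use \eqref{eq:lower} and $\nu+m\geq\nu/2$ on the left. On the right we use \eqref{eq:Psi}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:variation}(i). The result is
\[
\frac{\nu\kappa}2\leq C\big(\E\beta_0^2+\E|\beta|^2\big)^{1/2}
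\Big(\sum_j\|\wt A_jg\|_w^2+\gamma^2\sum_j\|\wt A_ju\|_w^2\Big)^{1/2}.
\]
The first parenthesis is at most $5\kappa$. By Lemma~\ref{lem:commutator}(iii) and \eqref{eq:gamma}, the second is at most $C_s\delta\nu^2\kappa$. Thus
\begin{equation}\label{eq:contradiction}
\nu\kappa\leq C_s\sqrt\delta\,\nu\kappa,
\end{equation}
which is impossible for small $\delta$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Fix $\delta$ so small, and then $d_0$ so large, that all the preceding statements apply. Let $u$ be any maximizer with $\|u\|_w=1$. It suffices to show that $u$ is a multiple of $k_0$.

Proposition~\ref{prop:stationary}, Lemma~\ref{lem:second} and \eqref{eq:Qv} give
\[
\E|\alpha|^2+\E|\beta|^2+\|v\|^2\leq\nu^C\eta^{1/2}.
\]
In particular, $\|u\|^2\geq1-\|v\|^2\geq1/2$. Let $f=\wt N(\wt N+2\nu)u$. By Lemma~\ref{lem:variation}(ii) and \eqref{eq:parts-space}, we have $\Re\langle f,u\rangle_w\leq\nu^C\eta^{1/2}$. Hence
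\[
\cK(h)=\langle f,u\rangle
\leq\Re\langle f,u\rangle_w+\|f\|_w\big(\|v\|+\eta\big)\leq\nu^C\eta^{1/4}.
\]
Since $\|h-h_0\|^2\leq\cK(h)$ and $Uh_0\in\cM$, we obtain, after increasing $d_0$,
\[
\dist\big(u/\|u\|,\cM\big)\leq\eta^{1/10}\leq e^{-C_0n}.
\]
Because $e^s\geq27^2$, the first bound in \eqref{eq:w-properties} gives $27^{2\ell}\leq27^{4n}w_\ell$ for every $\ell$. Thus
\[
\|27^Nu\|\leq27^{2n}\leq e^{8n}\|u\| .
\]

Proposition~\ref{prop:local} now applies to $u/\|u\|$, and
\[
1\leq\|u\|_p\leq\|u\|\leq\|u\|_w=1 .
\]
Equality holds throughout. Hence $u$ is a multiple of some $k_z$, and $u_\ell=0$ for $\ell>n$. If $z\neq0$, the power series
\[
\|\rho^Nk_z\|^2=(1-\rho^2\lambda_+)^{-\nu}(1-\rho^2\lambda_-)^{-\nu}
\]
has infinitely many nonzero terms, so $k_z$ has components of arbitrarily large degree. Therefore $z=0$. This proves \eqref{eq:weighted} and identifies the equality cases.
\end{proof}

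\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=\min\{\delta/4,1/d_0\}$. If $d<d_0$, then $cd<1$ and $F$ is constant, so \eqref{eq:Penrose} gives equality in \eqref{eq:conjecture}.

If $d\geq d_0$, then $cd\leq\delta\nu$. The restriction of $F$ to $S^d$ is therefore a sum of spherical harmonics of degree at most $n$, and $w_\ell=1$ for these degrees. Theorem~\ref{thm:weighted} gives $\|u\|_p\leq\|u\|$ for the corresponding $u\in\cH$, with equality only if $F$ is constant on $S^d$. The conclusion follows from \eqref{eq:Penrose}.
\end{proof}

\begin{remark}
The factor $\sqrt\delta$ in \eqref{eq:contradiction} is the size of the group velocity $\sqrt{\ell(\ell+2\nu)}/(\ell+\nu)$ at degree $\ell\approx\delta\nu$. It is no longer small when $\ell$ is comparable to or larger than $\nu$. Removing the bound on the degree in Theorem~\ref{thm:main} would therefore require a further argument.
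\end{remark}

\end{document}
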